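\documentclass[reqno,11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\unity}{\mathbf{1}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\barrho}{{\bar\rho}}
\newcommand{\Wc}{\overline{W}_{\!1}}
\newcommand{\Vc}{\overline{V}_{\!+}}
\newenvironment{Proof}%
{\par\medskip\noindent{\em Proof.}}{\hspace*{\fill}$\square$\par\medskip}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}

\begin{document}
\title{A Short Proof of Borchers' Commutation Relations for Sectors
with Braid Group Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
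Mund has extended Borchers' theorem from the vacuum to charged sectors
with finite statistics, including non-Abelian braid group statistics:
the relative modular objects of a wedge act on the translations as the
boosts and the reflection of that wedge. We give a short, direct proof.
The relative Tomita operator comes from charge conjugation, an
anti-linear bijection of the wedge algebra which is compatible with the
translations. All the commutation relations follow from this, the
additivity of the spectrum and one application of Liouville's theorem.
Neither Connes cocycles, nor group cohomology, nor Borchers' theorem in
the vacuum sector are used, and one of the original hypotheses can be
dropped.
\end{abstract}

\section*{Introduction}
By a theorem of Borchers~\cite{Borchers92}, positivity of the energy
gives a geometric meaning to the modular objects of a wedge algebra in
the vacuum: the modular group transforms the translations as the boosts
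of the wedge do, and the modular conjugation transforms them as the
reflection at its edge does. Many derivations of the CPT and
Bisognano-Wichmann theorems in local quantum physics start from this
fact, see~\cite{Borchers2000}.

A charged sector contains no translation invariant vector. If its
statistics is given by a non-Abelian representation of the braid group,
one cannot recover such a vector, cyclic and separating, by passing to a
field algebra. Mund~\cite{Mund} showed that Borchers' relations hold
nevertheless, for the {\em relative} modular objects which connect the
sector with its conjugate. As he points out, the two-dimensional case is
implicit in the work of Guido and Longo~\cite{GL92}. The
three-dimensional case enters his proof of the Bisognano-Wichmann
theorem for Plektons~\cite{MundBW}.

The proof in~\cite{Mund}, the only one known to us which covers three
dimensions, starts from Borchers' relations in the vacuum and carries
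them to the charged sector with a Connes cocycle. It draws on Longo's
analysis of such cocycles~\cite{Longo97}, and on an extra irreducibility
hypothesis, to obtain the relation for the boosts up to a phase. The
phase is removed by a cohomological argument. Only then is it shown that
the relative Tomita operator intertwines the translations into the
wedge, and the relation for the reflection follows by analytic
continuation.

In this note we begin with the intertwining property. It is an algebraic
identity, provided that the phase of the translations in the conjugate
sector is chosen suitably. The one difficulty is to see that this choice
has positive energy, and we settle it by a limit at space-like infinity,
before any modular relation is known. Florig's proof of Borchers'
theorem~\cite{Florig98} then applies, and yields the boosts and the
reflection together. The remaining relations express the uniqueness of
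the polar decomposition.

The tools have well-known sources. The conjugation of charged operators,
its covariance and the additivity of the spectrum go back to Doplicher,
Haag and Roberts~\cite{DHR}. Obtaining the left inverse as a limit of
space-like translates is an idea of Fredenhagen~\cite{F81} and of
Buchholz and Fredenhagen~\cite{BuF}. The analytic argument is Florig's,
in the algebra-free form given to it by
Longo~\cite[Thm.~2.2.1]{Longo08}; see~\cite{ANS} for a recent
alternative. A direct proof along Florig's lines is mentioned as a
possibility in~\cite{Mund}, but not pursued there. In conformal theories
the opposite route, from the commutation relations to positive energy,
has been taken in~\cite{BCL}. What we contribute is the order of the
steps, which makes each of them short. All of them are proved below.

\section{Setting, Assumptions and Result}
Let $\calO\mapsto\calA(\calO)$ be an isotonous and local net of von
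Neumann algebras on a Hilbert space $\calH$, indexed by the double cones
of $d$-dimensional Minkowski space, $d\geq2$. For an unbounded region
$C$, we write $\calA(C)$ for the von Neumann algebra generated by the
$\calA(\calO)$ with $\calO\subset C$. Scalar products are linear in the
second entry. Representations of the translation group are always
unitary and strongly continuous. We write them as $U(x)=e^{iP\cdot x}$
and denote the joint spectrum of $P$ by $\spec U$. {\em Positive energy}
means that $\spec U$ lies in the closed forward light cone $\Vc$.

The net is covariant under $\alpha_x=\Ad U_0(x)$, where $U_0$ has
positive energy and leaves the vacuum vector $\Omega$ invariant. We
assume Haag duality, $\calA(C')=\calA(C)'$, for space-like cones and
wedges. The vacuum is cyclic and separating for
$$
\calM:=\calA(W_1),\qquad W_1:=\{x\in\RR^d:\ |x^0|<x^1\}.
$$
The boosts $\lambda_t$ and the reflection $j$ of this wedge act on
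$(x^0,x^1)$ by the matrices
$$
\begin{pmatrix}\cosh 2\pi t&-\sinh 2\pi t\\
-\sinh 2\pi t&\cosh 2\pi t\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}-1&0\\0&-1\end{pmatrix},
$$
respectively, and fix the other coordinates. Together with the
translations they generate a group $G$.

As in~\cite{Mund}, we consider an irreducible, translation covariant
representation of the observables which is localizable in space-like
cones and has finite statistics. This sector and its conjugate are
described by endomorphisms $\rho$ and $\barrho$ of the universal
algebra, both localized in a cone inside $W_1$. We need only their
restrictions to
$$
\calB:=\bigcup_{x\in\RR^d}\calA(W_1+x).
$$
The union is directed, so $\calB$ is a translation invariant
$*$-algebra, and it contains every $\calA(\calO)$. Since the vacuum
representation is faithful on each wedge algebra, we may identify
$\calB$ with its copy in the universal algebra. By local normality, it
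makes no difference whether irreducibility and intertwining refer to the
universal algebra, to $\calB$, or to the $\calA(\calO)$. From the theory
of sectors~\cite{DHR,BuF,FRSII} we take the following standard facts,
which are also the starting point of~\cite{Mund}.
\begin{itemize}
\item[(i)] $\rho$ and $\barrho$ are unital $*$-endomorphisms of $\calB$.
They map $\calM$ into itself and act trivially on $\calA(\calO)$ for
$\calO\subset W_1'$. On each $\calA(W_1+x)$ they are unitarily
implemented, hence normal. Only the scalars commute with all
$\rho(\calA(\calO))$, and the same holds for $\barrho$.
\item[(ii)] $\rho$ has an {\em implementer}, that is, a representation
$U_\rho$ of the translations with
$$
\Ad U_\rho(x)\circ\rho=\rho\circ\alpha_x ,
$$
and so has $\barrho$. By irreducibility, an implementer is unique up to
a character $e^{ik\cdot x}$.
\item[(iii)] There are $R_\rho,R_\barrho\in\calM$, each determined up to
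a factor by
\begin{equation}\label{eqR}
\barrho\rho(A)\,R_\rho=R_\rho\,A,\qquad
\rho\barrho(A)\,R_\barrho=R_\barrho\,A,\qquad A\in\calB.
\end{equation}
We normalize them by
$R_\rho^*R_\rho=R_\barrho^*R_\barrho=d_\rho\unity$, where $d_\rho$ is
the statistical dimension. Then~\cite[Eq.~(3.2)]{FRSII}
$$
\barrho(R_\barrho^*)R_\rho=\chi_\rho\unity,\qquad
\rho(R_\rho^*)R_\barrho=\chi_\barrho\unity,
$$
with numbers $\chi_\rho,\chi_\barrho$ of modulus one.
\end{itemize}

The relative Tomita operator $S_\rho=J_\rho\Delta_\rho^{1/2}$ is the
closure\footnote{For closability, write $\barrho=\Ad u$ on $\calM$. Then
$(uA\Omega,\barrho(X^*)R_\rho\Omega)=(X\Omega,A^*u^*R_\rho\Omega)$ for
$A\in\calM'$, so the adjoint is defined on the dense set
$u\calM'\Omega$.} of
$$
X\Omega\mapsto\barrho(X^*)R_\rho\Omega,\qquad X\in\calM .
$$
Exchanging $\rho$ and $\barrho$ defines
$S_\barrho=J_\barrho\Delta_\barrho^{1/2}$. In a sector with positive
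energy, the character in (ii) can be chosen so that the lower boundary
of the spectrum is Lorentz invariant~\cite{BoBu85}. With this choice,
the result is Theorem~1 of~\cite{Mund}:

\begin{Thm}[Commutation Relations.]\label{Main}
Let $U_\rho$ have positive energy, and let the lower boundary of its
spectrum be Lorentz invariant. Then $\barrho$ has exactly one
implementer $U_\barrho$ with these two properties. For all $t\in\RR$ and
$x\in\RR^d$,
\begin{align}
\Delta_\rho^{it}\,U_\rho(x)\,\Delta_\rho^{-it}&=U_\rho(\lambda_tx),
\label{eqDUD}\\
J_\rho\,U_\rho(x)\,J_\rho^{-1}&=U_\barrho(jx),\label{eqJUJ}\\
J_\rho\,\Delta_\rho^{it}\,J_\rho^{-1}&=\Delta_\barrho^{it},
\label{eqDJD}\\
J_\rho\,J_\barrho&=\chi_\rho\unity,\label{eqJJ}
\end{align}
and likewise with $\rho$ and $\barrho$ exchanged. Moreover
$\overline{\chi_\rho}=\chi_\barrho$, so that $\chi_\rho=\pm1$ if
$\barrho=\rho$.
\end{Thm}
These relations say that the operators
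$$
U_\rho(x)\oplus U_\barrho(x),\qquad
\Delta_\rho^{it}\oplus\Delta_\barrho^{it},\qquad
\xi\oplus\eta\mapsto J_\barrho\eta\oplus J_\rho\xi
$$
give a continuous (anti-) unitary representation of $G$ on
$\calH\oplus\calH$, up to the phases in Eq.~\eqref{eqJJ}.

The normalization of $U_\barrho$ is left implicit in~\cite{Mund}; it is
forced by Eq.~\eqref{eqJUJ}. The additional hypothesis
$\rho(\calM)'\cap\calM=\CC\unity$ made there is not needed. We do not
discuss the action of the modular objects on the observables, which is
the subject of a separate statement,~\cite[Prop.~1]{Mund}.

\section{Proofs}
Our aim is the inclusion $U_\barrho(a)S_\rho\subset S_\rho U_\rho(a)$
for $a$ in the closed wedge $\Wc$, with both implementers of positive
energy. Lemma~\ref{Cov} provides the inclusion and Lemma~\ref{Add} the
positivity. Florig's argument, which is written out in the Appendix,
does the rest.

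For $X\in\calB$, define
$$
X^\dagger:=\barrho(X^*)R_\rho,\qquad X^\ddagger:=\rho(X^*)R_\barrho .
$$
Thus $S_\rho X\Omega=X^\dagger\Omega$ and
$S_\barrho X\Omega=X^\ddagger\Omega$ for $X\in\calM$. By (iii),
\begin{equation}\label{eqInv}
(X^\ddagger)^\dagger=\barrho(R_\barrho^*)\,\barrho\rho(X)\,R_\rho
=\chi_\rho X,\qquad (X^\dagger)^\ddagger=\chi_\barrho X .
\end{equation}
Hence both maps are bijections of $\calM$, and the vectors
$X^\dagger\Omega$ are dense.

We translate charged operators by
$$
\beta_x(X):=U_\rho(x)\,X\,U_0(-x)=Y(x)\,\alpha_x(X),\qquad
Y(x):=U_\rho(x)U_0(-x).
$$
Suppose that $W_1+y$ contains $W_1$ and $W_1+x$. If
$\calO\subset W_1'+y$, then $\rho$ acts trivially on $\calA(\calO)$ and
on $\calA(\calO-x)$, so $Y(x)$ commutes with $\calA(\calO)$. By duality,
$Y(x)\in\calA(W_1+y)$. It follows that $\beta$ is an action of $\RR^d$
by linear maps on $\calB$, and that
\begin{equation}\label{eqHalf}
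\beta_a(\calM)\subset\calM,\qquad a\in\Wc .
\end{equation}

\begin{Lem}[Covariance of the Conjugation.]\label{Cov}
There is an implementer $\bar U$ of $\barrho$ such that
\begin{equation}\label{eqCov}
\bar U(x)\,X^\dagger\Omega=\beta_x(X)^\dagger\Omega,\qquad
X\in\calB,\ x\in\RR^d .
\end{equation}
\end{Lem}
\begin{Proof}
Start with any implementer $\bar U$ of $\barrho$. Since
$\Ad Y(x)\circ\alpha_x\circ\rho=\rho\circ\alpha_x$, the unitary
$\barrho(Y(x))\bar U(x)$ implements $\alpha_x$ in the representation
$\barrho\rho$. Therefore $\barrho(Y(x))\bar U(x)R_\rho U_0(-x)$ solves
the first equation in~\eqref{eqR}. It has the same norm as $R_\rho$, so
$$
\barrho(Y(x))\,\bar U(x)\,R_\rho\,U_0(-x)=c(x)\,R_\rho,\qquad |c(x)|=1 .
$$
The function $c$ is continuous, because for bounded $x$ the $Y(x)$ lie
in one wedge algebra, on which $\barrho$ is normal. For $X\in\calB$ we
obtain
$$
\bar U(x)X^\dagger U_0(-x)
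=\barrho(\alpha_x(X^*))\,\bar U(x)R_\rho U_0(-x)
=c(x)\,\beta_x(X)^\dagger .
$$
Applying this identity twice gives $c(x+y)=c(x)c(y)$. Now replace
$\bar U$ by $c^{-1}\bar U$.
\end{Proof}

\begin{Lem}[Additivity of the Spectrum.]\label{Add}
The implementer of Lemma~\ref{Cov} satisfies
$\spec U_\rho+\spec\bar U\subset\Vc$.
\end{Lem}
\begin{Proof}
The functional $\varphi(B):=(R_\rho\Omega,\barrho(B)R_\rho\Omega)$ on
$\calB$ is normal on each wedge algebra, and
$$
\varphi(XZ^*)=(X^\dagger\Omega,Z^\dagger\Omega),\qquad X,Z\in\calB .
$$
Since $\Ad U_\rho(x)(B)=\beta_x(B)\beta_x(\unity)^*$,
Eq.~\eqref{eqCov} shows that $\varphi$ is invariant under
$\Ad U_\rho(x)$. Let $e$ be the unit vector in the $x^1$-direction. We
claim that for every $B\in\calB$
\begin{equation}\label{eqLim}
B_n:=U_\rho(ne)\,B\,U_\rho(-ne)\;\longrightarrow\;
d_\rho^{-1}\varphi(B)\,\unity\qquad\text{weakly as }n\to\infty .
\end{equation}
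Indeed, choose $W_1+y\supset W_1$ with $B\in\calA(W_1+y)$. Then $B$
commutes with $\rho(\calA(\calO))=\calA(\calO)$ for
$\calO\subset W_1'+y$, so $B_n$ commutes with $\rho(\calA(\calO))$ for
$\calO\subset W_1'+y+ne$. These wedges increase from $W_1'+y$ to all of
$\RR^d$. Hence the $B_n$ stay in $\calA(W_1+y)$ by duality, and their
weak cluster points are scalars by irreducibility. As $\varphi$ is
normal on this algebra and $\varphi(B_n)=\varphi(B)$, the only possible
scalar is $\varphi(B)/\varphi(\unity)$. This proves~\eqref{eqLim}.

Now let $X\in\calB$ and $\xi\in\calH$, and put $\eta:=X^\dagger\Omega$
and $\xi_n:=X^*U_\rho(-ne)\xi$. For fixed $x$, apply~\eqref{eqLim} to
$$
B:=X\beta_x(X)^*=X\,U_0(x)\,X^*\,U_\rho(-x),
$$
for which $\varphi(B)=(\eta,\bar U(x)\eta)$ by Eq.~\eqref{eqCov}. The
result is
$$
(\xi_n,U_0(x)\xi_n)=(\xi,B_nU_\rho(x)\xi)\;\longrightarrow\;
d_\rho^{-1}\,(\xi,U_\rho(x)\xi)\,(\eta,\bar U(x)\eta).
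$$
The functions of $x$ on the left are uniformly bounded, and are Fourier
transforms of measures supported in $\Vc$. By dominated convergence they
converge as tempered distributions, so the limit has its spectral
support in $\Vc$ as well. Up to the factor $d_\rho^{-1}$, the limit is
the Fourier transform of the convolution of two positive measures, the
spectral measures of $\xi$ for $U_\rho$ and of $\eta$ for $\bar U$. The
sum of their supports therefore lies in $\Vc$. Since $\xi$ is arbitrary
and $\eta$ runs through a dense set, the Lemma follows.
\end{Proof}

\paragraph{Proof of Theorem~\ref{Main}.}
We begin with Eqs.~\eqref{eqDJD} and \eqref{eqJJ}. By
Eq.~\eqref{eqInv}, the restrictions of $S_\rho$ and $S_\barrho$ to
$\calM\Omega$ are bijections of this space, with
$S_\rho S_\barrho=\chi_\rho\unity$ there. Taking the closures of their
graphs, we see that $S_\rho$ and $S_\barrho$ are injective with dense
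range, and that $S_\rho=\chi_\rho S_\barrho^{-1}$. So $J_\rho$ and
$J_\barrho$ are anti-unitary, and
$$
J_\rho\,\Delta_\rho^{1/2}
=\Delta_\barrho^{-1/2}\,\big(\chi_\rho J_\barrho^{-1}\big).
$$
Uniqueness of the polar decomposition gives
$J_\rho=\chi_\rho J_\barrho^{-1}$ and
$J_\rho\Delta_\rho J_\rho^{-1}=\Delta_\barrho^{-1}$. These are
Eqs.~\eqref{eqJJ} and \eqref{eqDJD}. In the same way
$J_\barrho J_\rho=\chi_\barrho\unity$, and then
$\chi_\rho J_\rho=J_\rho J_\barrho J_\rho=J_\rho\chi_\barrho$ shows that
$\overline{\chi_\rho}=\chi_\barrho$.

Next we show that $\bar U$ has positive energy. The spectrum of $U_\rho$
lies in $\Vc$ and contains a Lorentz orbit. As boosts can contract a
given light-like vector by any factor, this implies
\begin{equation}\label{eqMin}
\inf\{\,p\cdot\ell:\ p\in\spec U_\rho\,\}=0
\qquad\text{for all light-like }\ell\in\Vc .
\end{equation}
For $q\in\spec\bar U$, Lemma~\ref{Add} gives
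$q\cdot\ell\geq-p\cdot\ell$ for all $p\in\spec U_\rho$. Hence
$q\cdot\ell\geq0$ for all these $\ell$, which means $q\in\Vc$.

Now let $a\in\Wc$ and $X\in\calM$. By~\eqref{eqHalf} and \eqref{eqCov},
$$
S_\rho\,U_\rho(a)\,X\Omega=S_\rho\,\beta_a(X)\Omega
=\beta_a(X)^\dagger\Omega=\bar U(a)\,S_\rho\,X\Omega .
$$
Since $\calM\Omega$ is a core, $\bar U(a)S_\rho\subset S_\rho U_\rho(a)$.
In terms of
$$
U_1(x):=U_\rho(x),\qquad U_2(x):=J_\rho^{-1}\,\bar U(jx)\,J_\rho ,
$$
this reads $U_2(ja)\Delta_\rho^{1/2}\subset\Delta_\rho^{1/2}U_1(a)$.
Because $J_\rho$ is anti-linear, $\spec U_2=-j\spec\bar U$, which lies
in $\Vc$. Lemma~\ref{Florig} therefore applies. It yields
Eq.~\eqref{eqDUD}, and Eq.~\eqref{eqJUJ} with $U_\barrho:=\bar U$.

In particular $\spec U_\barrho=-j\spec U_\rho$, and this set has a
Lorentz invariant lower boundary, since $-j$ is a Lorentz transformation
preserving the energy. Any other implementer
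$e^{ik\cdot x}U_\barrho(x)$ with the two properties of the Theorem
satisfies~\eqref{eqMin}, as does $U_\barrho$. So $k\cdot\ell=0$ for all
light-like $\ell$, and $k=0$. The hypotheses are now symmetric in $\rho$
and $\barrho$, which gives the exchanged relations.
\hspace*{\fill}$\square$

\appendix
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\setcounter{equation}{0}
\renewcommand{\theLem}{\thesection.\arabic{Lem}}
\setcounter{Lem}{0}
\section{Florig's Argument}
The following is the argument of~\cite{Florig98}
and~\cite[Thm.~2.2.1]{Longo08}, arranged for two representations and for
all directions in the wedge at once.

\begin{Lem}\label{Florig}
Let $\Delta$ be a positive, injective, self-adjoint operator, and let
$U_1,U_2$ be representations of the translations with positive energy
such that
\begin{equation}\label{eqIncl}
U_2(ja)\,\Delta^{1/2}\subset\Delta^{1/2}\,U_1(a),\qquad a\in\Wc .
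\end{equation}
Then $U_1=U_2$ and $\Delta^{it}U_1(x)\Delta^{-it}=U_1(\lambda_tx)$ for
all $t\in\RR$, $x\in\RR^d$.
\end{Lem}
\begin{Proof}
Take adjoints in~\eqref{eqIncl} and replace $a$ by $-ja\in\Wc$. This
shows that~\eqref{eqIncl} also holds with $U_1$ and $U_2$ exchanged.

Fix $a\in\Wc$. For $z=t+is$ in the strip $0\leq s\leq1/2$ we have
$$
\Imag(\lambda_{-z}a)=\sin(2\pi s)\,\lambda_{-t}(a^1,a^0,0,\dots,0)
\in\Vc,\qquad \lambda_{-t-i/2}\,a=j\lambda_{-t}a .
$$
By positivity of the energy, the operators $U_k(\lambda_{-z}a)$,
$k=1,2$, are contractions, strongly continuous on the strip and analytic
in its interior. Let $\xi,\eta$ have compact spectral support for
$\log\Delta$. Then the functions
$$
f_k(z):=\big(\Delta^{-i\bar z}\eta,\;
U_k(\lambda_{-z}a)\,\Delta^{-iz}\xi\big)
$$
are bounded and continuous on the strip, and analytic in its interior.
On the upper boundary, \eqref{eqIncl} applied to $\lambda_{-t}a\in\Wc$
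gives
\begin{align*}
f_2(t+i/2)&=\big(\Delta^{-1/2}\Delta^{-it}\eta,\;
U_2(j\lambda_{-t}a)\,\Delta^{1/2}\Delta^{-it}\xi\big)\\
&=\big(\Delta^{-it}\eta,\;U_1(\lambda_{-t}a)\,\Delta^{-it}\xi\big)
=f_1(t),
\end{align*}
and by symmetry $f_1(t+i/2)=f_2(t)$. Stacking copies of $f_1$ and $f_2$
alternately thus produces a bounded continuous function on $\CC$. It is
entire by Morera's theorem and constant by Liouville's. Hence
$f_1(t)=f_1(0)=f_2(0)$, and since $\xi,\eta$ run through a dense set,
$$
\Delta^{it}\,U_1(\lambda_{-t}a)\,\Delta^{-it}=U_1(a)=U_2(a).
$$
Each of the three expressions is a representation of the translations,
and $\Wc$ generates the group $\RR^d$. So they agree for all
$a\in\RR^d$.
\end{Proof}

\end{document}
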